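\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\MPC}{MPC}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Exposed Points and Moment Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

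\begin{document}
\maketitle

\begin{abstract}
We study Bayesian persuasion with an $n$-dimensional state and an absolutely continuous prior when the sender's payoff depends on the posterior mean. Every problem that has a solution has one of depth at most $n$. The sender discloses the cell of a possibly infinite power diagram, repeats this inside the disclosed cell at most $n-1$ more times, and then induces affinely independent posterior means. The bound is sharp in every dimension. We give a necessary and sufficient condition for the solution to be unique. We use it to characterize the mean-preserving contractions that are exposed by Lipschitz, continuous, or bounded Borel payoffs, with no restriction on their support. In one dimension, extreme and exposed points coincide. For $n\geq2$ and a prior with convex support, we show that a Baire-generic extreme point has no finite depth and is not the unique optimum for any bounded payoff.
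\end{abstract}

\section{Introduction}

A sender who cares about the receiver's belief only through its mean chooses, in effect, a mean-preserving contraction of the prior \citep{blackwell,strassen}. Her objective is linear in this choice, which raises two questions about the feasible set. Which contractions suffice to solve every problem? And which are needed, because each is the unique solution of some problem? The latter are the exposed points.

With a one-dimensional state and an atomless prior, the two questions have the same answer. \citet{kms} and \citet{absy} show that the extreme points are the bi-pooling distributions and that each of them is exposed. In higher dimensions, the work so far has concentrated on extreme points. \citet{kmsw} study those with finite support, and \citet{wang} characterizes those that satisfy a boundary condition on their irreducible components. Wang closes by asking which extreme points are unique solutions. This paper answers that question for every compactly supported, absolutely continuous prior.

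Our building block is a convex price function. Announcing its gradient at the realized state tells the receiver which cell of a power diagram contains the state, where we allow diagrams with uncountably many cells of any dimension. Theorem~\ref{Th1} shows that, in dimension $n$, the sender never needs more than $n$ successive announcements of this kind. After the last one she uses affinely independent posterior means, so at most $d+1$ of them in a cell of dimension $d$. For $n=1$ this is bi-pooling. Example~\ref{Ex1} shows that $n-1$ announcements are not enough.

Theorem~\ref{Th2} gives a necessary and sufficient condition for a solution to be unique, and Theorem~\ref{Th3} turns it into a characterization of exposed points. The first price is an optimal dual variable. Every later price must be \emph{flat}: it has expectation zero in its cell and is nonnegative at the posterior means that remain available there. We prove that either a nontrivial flat price exists or the cell can be solved by duality alone. We also prove that each nontrivial flat price lowers the dimension of the set of available posterior means. This is why the number of rounds is bounded by the dimension of the state.

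Theorem~\ref{Th4} shows that, for $n\geq2$, extremality is a much weaker requirement. If the prior has convex support, a Baire-generic extreme point does not admit even one nontrivial announcement. It is optimal only for payoffs that are affine on its posterior means, and no sequence of tie-breaking objectives singles it out. In the other direction, Proposition~\ref{Pr3} shows that for almost every smooth payoff the solution is unique and one announcement suffices.

The closest paper is \citet{kmsw}. They show that a finitely supported contraction is exposed by a Lipschitz payoff if and only if there is a power diagram such that it is the only contraction on its support that respects the diagram. They also give an extreme point that is not Lipschitz-exposed, and they ask what Lipschitz-exposed points with infinite support look like. Theorem~\ref{Th3} replaces their uniqueness clause by a geometric condition and covers all supports. Our Example~\ref{Ex1} is modeled on their Example~1.

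The paper also builds on the duality of \citet{dm} and \citet{dk}. Dworczak and Kolotilin find that a price region may contain infinitely many posterior means, and ask whether a finer partition restores the bound $d+1$. \citet{wang} obtains the bound under his boundary condition, using the components of \citet{dmt}. Theorem~\ref{Th1} obtains it without that condition, from a partition that is constructed out of prices. \citet{yy} characterize exposed points of the set of mean-preserving spreads, which is the opposite constraint.

Several of our tools come from elsewhere. Nested power diagrams are the recursively regular subdivisions of \citet{jr}, which can be arbitrarily deep. \citet{whitmeyer}, and concurrent work that he discusses, use them to describe extreme summaries of a distribution by finitely many bins. The search for flat prices is an instance of the facial reduction of \citet{bw}, and \citet{bd} use a related iterated decomposition in the Monge problem. Our induction relies on the disintegration theorem of \citet{cd}.

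Section~\ref{sec2} introduces prices and analyzes a single cell. Section~\ref{sec3} characterizes optimal signals and exposed points. Section~\ref{sec4} studies generic extreme points, and Section~\ref{sec5} discusses applications. Longer proofs are in the Appendix.

\section{Characterization}\label{sec2}

\subsection{Preliminaries and Notation}

For $A\subset\R^n$ we write $\ri A$, $\conv A$ and $\aff A$ for the relative interior, convex hull and affine hull, and $\dim A$ for the dimension of $\aff A$. Throughout, the prior $\mu_0$ is an absolutely continuous probability measure on $\R^n$ with compact support, and $X=\conv\supp\mu_0$. The set $\Delta(X)$ of probability measures on $X$ carries the weak topology.

We write $\mu\preccurlyeq\rho$ if $\int\varphi\,d\mu\leq\int\varphi\,d\rho$ for every convex $\varphi:\R^n\to\R$. This relation is closed. By \citet{strassen}, it holds if and only if there is a \textbf{martingale coupling}: random vectors $Z\sim\mu$ and $Y\sim\rho$ with $\E[Y\mid Z]=Z$. For a Borel set $T$, let
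\[
\MPC(\rho)=\{\mu:\mu\preccurlyeq\rho\},\qquad M(\rho,T)=\{\mu\in\MPC(\rho):\mu(T)=1\}.
\]
A \textbf{payoff} is a bounded Borel function $U:X\to\R$, and the sender solves
\begin{equation}\label{P}
\max_{\mu\in\MPC(\mu_0)}\int U\,d\mu. \tag{P}
\end{equation}
Since $\MPC(\mu_0)$ is compact, a solution exists when $U$ is upper semicontinuous. We say that $U$ \textbf{exposes} $\mu$ if $\mu$ is the only solution.

Disclosure leads to beliefs on lower-dimensional sets. We call $\rho\in\Delta(X)$ \textbf{regular} if it is absolutely continuous with respect to Lebesgue measure on $\aff\supp\rho$. Dirac measures are regular. Let $G(\rho)=\ri\conv\supp\rho$, let $b(\rho)$ be the mean of $\rho$, and let $L(\rho)$ be the linear space parallel to $\aff\supp\rho$. Gradients and subgradients of functions on $G(\rho)$ are taken in $L(\rho)$.

\begin{Lemma}\label{lm1}
Let $\rho$ be regular and $G=G(\rho)$.
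\begin{itemize}
\item[(a)] Every $\mu\preccurlyeq\rho$ satisfies $\mu(G)=1$. Every convex Borel set of full $\rho$-measure contains $G$.
\item[(b)] If $r_k\geq0$ are convex functions on $G$ with $\sup_k\int r_k\,d\rho<\infty$, then a subsequence converges locally uniformly on $G$.
\end{itemize}
\end{Lemma}

\subsection{Prices and Depth}

A \textbf{price} for a regular $\rho$ is a $\rho$-integrable convex function $p:G(\rho)\to\R$. A price is bounded below and is differentiable $\rho$-almost everywhere. Let $\lambda$ be the distribution of $\nabla p$ under $\rho$, and disintegrate $\rho$ along $\nabla p$:
\[
\rho=\int\rho_z\,\lambda(dz),\qquad G_z=G(\rho_z).
\]
We call the sets $G_z$ the \textbf{cells} of $p$. If $p$ is a maximum of finitely many affine functions, the cells come from an ordinary power diagram. The symbols $\lambda$, $\rho_z$ and $G_z$ always refer to the price under discussion, and ``almost every $z$'' refers to $\lambda$.

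We use the following theorem of \citet{cd}. Let $f:\R^d\to\R$ be convex, and disintegrate Lebesgue measure on a bounded open set along $\nabla f$. Then almost every conditional measure is absolutely continuous with respect to $k$-dimensional Hausdorff measure on the convex set $\{\nabla f=z\}$, where $k$ is the dimension of that set.

\begin{Lemma}\label{lm2}
For almost every $z$, the measure $\rho_z$ is regular, and $p$ is differentiable with gradient $z$ at every point of $G_z$.
\end{Lemma}

In particular, the cells are disjoint. On $G_z$ the price equals an affine function $\ell_z$, and $\ell_z\leq p$ on all of $G(\rho)$. Jensen's inequality gives $\int p\,d\mu\leq\int p\,d\rho$ for all $\mu\preccurlyeq\rho$. We say that $p$ is \textbf{tight} for $\mu$ if equality holds.

\begin{Lemma}\label{lm3}
A measure $\mu$ belongs to $\MPC(\rho)$ and has $p$ as a tight price if and only if $\mu=\int\mu_z\,\lambda(dz)$ for a measurable family with $\mu_z\preccurlyeq\rho_z$. In that case $\mu_z$ is the conditional distribution of $\mu$ given $\nabla p=z$.
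\end{Lemma}

\pf Necessary condition: Take a martingale coupling $(Z,Y)$ and a Borel selection $\xi(x)\in\partial p(x)$. The variable $p(Y)-p(Z)-\xi(Z)\cdot(Y-Z)$ is nonnegative and has expectation $\int p\,d\rho-\int p\,d\mu$. Tightness therefore gives
\begin{equation}\label{eq:tight}
p(Y)=p(Z)+\xi(Z)\cdot(Y-Z)\quad\text{almost surely.}
\end{equation}
Hence $\xi(Z)$ is a subgradient at $Y$, so $\xi(Z)=\nabla p(Y)$ almost surely. Conditional on $\xi(Z)=z$, the pair $(Z,Y)$ is still a martingale, and $Y$ has distribution $\rho_z$. Let $\mu_z$ be the conditional distribution of $Z$.

Sufficient condition: Integrating over $z$ gives $\mu\preccurlyeq\rho$. By Lemmas~\ref{lm1} and~\ref{lm2}, $\mu_z(G_z)=1$, and on $G_z$ the price is affine with gradient $z$. This gives tightness and the last claim. \done

Equation \eqref{eq:tight} holds for every martingale coupling. So under any signal that induces $\mu$, almost every posterior belief is concentrated on a convex set where a tight price is affine. We use this fact in the examples and in Section~\ref{sec4}.

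\begin{Definition}
Let $\rho$ be regular and $\mu\preccurlyeq\rho$. The measure $\mu$ has \textbf{depth} $0$ over $\rho$ if its support is affinely independent. It has depth at most $k+1$ over $\rho$ if it has a tight price such that $\mu_z$ has depth at most $k$ over $\rho_z$ for almost every $z$.
\end{Definition}

The zero price shows that depth at most $k$ implies depth at most $k+1$. The next lemma lets us work one cell at a time.

\begin{Lemma}\label{lm4}
Let $p$ be a price for $\rho$ and let $T$ be a Borel set. Suppose that the set $N$ of $\mu\in M(\rho,T)$ for which $p$ is tight is nonempty. Then $M(\rho_z,T)$ is nonempty for almost every $z$, and:
\begin{itemize}
\item[(a)] $N$ is a singleton if and only if $M(\rho_z,T)$ is a singleton for almost every $z$.
\item[(b)] If for almost every $z$ the set $M(\rho_z,T)$ contains a measure of depth at most $k$ over $\rho_z$, then $N$ contains a measure of depth at most $k+1$ over $\rho$.
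\end{itemize}
\end{Lemma}

\subsection{Flat Prices}

An optimal price confines the posterior means to the set where it touches the payoff. What remains in each cell is a feasibility problem. We call $(\rho,T)$ a \textbf{feasible pair} if $\rho$ is regular, $T\subset G(\rho)$ is Borel, and $M(\rho,T)\neq\emptyset$.

\begin{Definition}
A price $q$ is \textbf{flat} for a feasible pair $(\rho,T)$ if $q\geq0$ on $T$ and $\int q\,d\rho=0$. A flat price is \textbf{trivial} if it is affine and vanishes on $T$. The pair is \textbf{free} if all its flat prices are trivial.
\end{Definition}

For a flat price $q$, write $T_z=T\cap\{q=0\}\cap G_z$.

\begin{Proposition}\label{Pr1}
Let $(\rho,T)$ be a feasible pair.
\begin{itemize}
\item[(a)] Let $q$ be flat. Then $M(\rho,T)$ is the set of $\mu\in M(\rho,T\cap\{q=0\})$ for which $q$ is tight, and $(\rho_z,T_z)$ is a feasible pair for almost every $z$. If $q$ is nontrivial, then $\dim T_z<\dim T$ for almost every $z$.
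\item[(b)] Suppose that the pair is free. Then:
\begin{itemize}
\item[(i)] for every bounded Borel $u:T\to\R$ there is a price $p$ with $p\geq u$ on $T$ and $\int p\,d\rho=\sup_{\mu\in M(\rho,T)}\int u\,d\mu$;
\item[(ii)] $M(\rho,T)$ contains a measure of depth at most $1$ over $\rho$;
\item[(iii)] $M(\rho,T)$ is a singleton if and only if $T$ is affinely independent.
\end{itemize}
\end{itemize}
\end{Proposition}

\noindent\textbf{Proof of (a):} For $\mu\in M(\rho,T)$ we have $0\leq\int q\,d\mu\leq\int q\,d\rho=0$. So $q$ is tight and vanishes $\mu$-almost everywhere. Feasibility of $(\rho_z,T_z)$ follows from Lemma~\ref{lm4}.

Let $A=\aff T$. It contains $b(\rho)$, which is the mean of a measure concentrated on $T$. The set $T_z$ lies in $A\cap\{\ell_z=0\}$, so the dimension drops unless $\ell_z$ vanishes on $A$. If it does vanish there, then
\[
\int(q-\ell_z)\,d\rho=-\ell_z(b(\rho))=0 .
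\]
Since $q\geq\ell_z$, the convex set $\{q\leq\ell_z\}$ has full measure. By Lemma~\ref{lm1}(a), $q=\ell_z$ on $G(\rho)$, and $q$ is trivial. \done

Part (b) is proved in the Appendix. Part (a) has a geometric meaning. Unless $q=0$, a flat price puts all usable posterior means on the boundary of the convex set $\{q\leq0\}$, and almost every cell meets that boundary within a hyperplane.

\begin{Definition}
A feasible pair $(\rho,T)$ is \textbf{resolved} in $0$ rounds if $T$ is affinely independent. It is resolved in $k+1$ rounds if it has a flat price such that $(\rho_z,T_z)$ is resolved in $k$ rounds for almost every $z$.
\end{Definition}

The zero price is flat, so a pair resolved in $k$ rounds is also resolved in $k+1$.

\begin{Proposition}\label{Pr2}
Let $(\rho,T)$ be a feasible pair and $d=\dim T$.
\begin{itemize}
\item[(a)] $M(\rho,T)$ contains a measure of depth at most $\max\{d-1,0\}$ over $\rho$.
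\item[(b)] If the pair is resolved in finitely many rounds, then $M(\rho,T)$ is a singleton. If $M(\rho,T)$ is a singleton, then the pair is resolved in $d$ rounds.
\end{itemize}
\end{Proposition}

\pf (a) Let $b=b(\rho)$, and suppose first that $d\leq1$. If $b\in T$, take $\delta_b$. Otherwise $T$ spans a line through $b$. Take $\mu\in M(\rho,T)$, and let $m_-<b<m_+$ be its conditional means on the two sides of $b$. There are points $x_-\in T\cap[m_-,b)$ and $x_+\in T\cap(b,m_+]$. The distribution on $\{x_-,x_+\}$ with mean $b$ is dominated by the one on $\{m_-,m_+\}$ with mean $b$, which is dominated by $\mu$. It has depth $0$.

For $d\geq2$ we use induction. If the pair is free, Proposition~\ref{Pr1}(b)(ii) gives depth at most $1\leq d-1$. Otherwise take a nontrivial flat price. Almost every $M(\rho_z,T_z)$ contains a measure of depth at most $d-2$, and Lemma~\ref{lm4}(b) applies with the set $T\cap\{q=0\}$.

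(b) For any flat price, Proposition~\ref{Pr1}(a) and Lemma~\ref{lm4}(a) show that $M(\rho,T)$ is a singleton if and only if almost every $M(\rho_z,T_z)$ is. A measure on an affinely independent set is determined by its mean, so the first claim follows by induction on the number of rounds.

The second claim follows by induction on $d$, and is immediate for $d=0$. If the pair is free, $T$ is affinely independent by Proposition~\ref{Pr1}(b)(iii). Otherwise any nontrivial flat price leads to pairs of smaller dimension, and almost every $M(\rho_z,T_z)$ is a singleton. \done

\section{Optimal Signals and Exposed Points}\label{sec3}

The pair $(\mu_0,\inte X)$ is free, because a nonnegative price with zero integral vanishes by Lemma~\ref{lm1}(a). By Proposition~\ref{Pr1}(b)(i), every payoff $U$ therefore has an \textbf{optimal price}: a price $p\geq U$ on $\inte X$ such that $\int p\,d\mu_0$ is the value of \eqref{P}. For every feasible $\mu$,
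\[
\int U\,d\mu\leq\int p\,d\mu\leq\int p\,d\mu_0 .
\]
Writing $T=\{x\in\inte X:p(x)=U(x)\}$, we conclude that
\begin{equation}\label{eq:cs}
\mu\text{ solves \eqref{P}}\iff\mu\in M(\mu_0,T)\text{ and }p\text{ is tight for }\mu .
\end{equation}
In this section, $\rho_z$ and $G_z$ come from a price for $\mu_0$.

\begin{Theorem}\label{Th1}
If \eqref{P} has a solution, then it has a solution of depth at most $n$ over $\mu_0$. In particular, every exposed point of $\MPC(\mu_0)$ has depth at most $n$. For no $n$ can the bound be lowered.
\end{Theorem}

\pf Let $p$ be an optimal price. By \eqref{eq:cs} and Lemma~\ref{lm4}, almost every $(\rho_z,T\cap G_z)$ is a feasible pair. By Proposition~\ref{Pr2}(a), it admits a measure of depth at most $n-1$. Lemma~\ref{lm4}(b) gives a solution of depth at most $n$.

For $n=1$, the payoff $x^2$ exposes $\mu_0$, which does not have depth $0$. For $n\geq2$, sharpness is Example~\ref{Ex1} below. \done

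\begin{Theorem}\label{Th2}
Suppose that \eqref{P} has a solution. Let $p$ be any optimal price and let $T=\{p=U\}$. The solution is unique if and only if $(\rho_z,T\cap G_z)$ is resolved in $n$ rounds for almost every $z$.
\end{Theorem}

\pf Combine \eqref{eq:cs}, Lemma~\ref{lm4}(a) and Proposition~\ref{Pr2}(b). \done

We now remove the payoff from the statement. For a price $p$ on $\inte X$, let $\bar p(x)=\liminf_{y\to x}p(y)$ be its lower semicontinuous extension to $X$.

\begin{Theorem}\label{Th3}
Let $\mu\in\MPC(\mu_0)$ and $S=\supp\mu$. Then $\mu$ is exposed by a Lipschitz payoff if and only if there is a price $p$ such that
\begin{itemize}
\item $p$ is Lipschitz,
\item $p$ is tight for $\mu$,
\item $(\rho_z,S\cap G_z)$ is resolved in $n$ rounds for almost every $z$.
\end{itemize}
The same equivalence holds for continuous payoffs if the first condition is replaced by the requirement that the restriction of $\bar p$ to $S$ be finite and continuous. It holds for bounded Borel payoffs if $S$ is allowed to be any Borel subset of $\inte X$ with $\mu(S)=1$, and the first condition is replaced by boundedness of $p$ on $S$.
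\end{Theorem}

\pf Suppose that $p$ is tight for $\mu$. By Lemma~\ref{lm4}(a) and Proposition~\ref{Pr2}(b), the third condition is equivalent to the following statement:
\begin{equation}\label{eq:only}
\mu\text{ is the only element of }M(\mu_0,S)\text{ for which }p\text{ is tight.}
\end{equation}

Sufficient condition: It is enough to find $U$ in the required class such that, on $\inte X$, we have $U\leq p$ with equality exactly on $S$. Then $p$ is an optimal price, and \eqref{eq:cs} and \eqref{eq:only} show that $U$ exposes $\mu$.

In the Lipschitz case, take $U=\bar p-\dist(\cdot,S)$. In the Borel case, take $U=p$ on $S$ and $U=\inf p-1$ elsewhere. In the continuous case, let $g=\bar p$ on $S$ and $g=\min\bar p$ elsewhere. The function $g$ is upper semicontinuous and lies below the lower semicontinuous function $\min\{\bar p,\max_S\bar p\}$. Hahn's insertion theorem gives a continuous $f$ between the two. Take $U=f-\dist(\cdot,S)$.

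Necessary condition: Let $U$ expose $\mu$, and let $p$ be an optimal price. It is tight for $\mu$. In the Borel case, take $S=\{p=U\}$, on which $p$ is bounded.

If $U$ is continuous, then $p=U$ on $S\cap\inte X$, so \eqref{eq:cs} implies \eqref{eq:only}. Also $\bar p\geq U$ on $X$. Since $\mu(\inte X)=1$, the set $S\cap\inte X$ is dense in $S$, and therefore $\bar p=U$ on $S$.

If $U$ is Lipschitz with constant $c$, first replace $p$ by
\[
\hat p(x)=\inf_{y\in\inte X}\{p(y)+c|x-y|\}.
\]
This function is convex and Lipschitz, and $U\leq\hat p\leq p$. It is therefore an optimal price, and the continuous case applies to it. \done

For finite support, the three notions coincide and only ordinary power diagrams occur.

\begin{Corollary}\label{Co1}
If a finitely supported $\mu$ is exposed by some payoff, then it is exposed by a $C^\infty$ payoff. Moreover, all the prices in Theorem~\ref{Th3} can be taken to be maxima of finitely many affine functions.
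\end{Corollary}

\pf Statement \eqref{eq:only} remains true when $S$ is reduced to $\supp\mu$. By Lemma~\ref{lm3}, a tight price for a finitely supported measure has finitely many cells. They are open, and they cover the support. Replacing the price by $\max_z\ell_z$ does not change it on the cells. This applies in every round. The first price is affine near each point of $S$, so a partition of unity gives a smooth function below it that touches it exactly on $S$. \done

\begin{Example}\label{Ex1}\upshape
Let $n\geq2$ and let $\mu_0$ be uniform on $C_0=(0,1)^n$. For $j=1,\dots,n$, set
\[
C_j=C_{j-1}\cap\{x_j<\tfrac12\},\qquad B_j=C_{j-1}\cap\{x_j>\tfrac12\}.
\]
The sender reveals which of the boxes $B_1,\dots,B_n,C_n$ contains the state $\omega$. In $B_n$ and in $C_n$, she also sends a binary message that is ``high'' with probability $2\omega_1$. Let $\mu$ be the resulting distribution of posterior means. Its support consists of the centers of $B_1,\dots,B_{n-1}$ and the four vertices of the rectangle
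\[
x_1\in\{\tfrac16,\tfrac13\},\qquad x_2=\dots=x_{n-1}=\tfrac14,\qquad x_n\in\{\tfrac14,\tfrac34\}.
\]

The price $|x_1-\frac12|$ is tight and has cells $B_1$ and $C_1$. For $j\geq2$, the price $|x_j-\frac12|-\frac14$ is flat on $C_{j-1}$ and has cells $B_j$ and $C_j$. Each final box contains at most two support points. By Theorem~\ref{Th3} and Corollary~\ref{Co1}, $\mu$ is exposed by a smooth payoff.

Let $d_j$ be the depth of $\mu$ conditioned on $C_j$, over $\mu_0$ conditioned on $C_j$. For $j\leq n-1$ the set $C_j$ contains the rectangle, so $d_j\geq1$. Fix $1\leq j\leq n-1$ and a tight price on $C_{j-1}$. Every posterior belief has full support in its box, so by \eqref{eq:tight} the price is affine on each box. Subtract the affine piece on $B_j$. Each of $B_{j+1},\dots,B_n,C_n$ meets $B_j$ along a facet in $\{x_j=\frac12\}$, so on each of them the price is a multiple of $x_j-\frac12$. For $i>j$, the box $B_i$ meets $C_n$ along a facet in $\{x_i=\frac12\}$, so all these multiples are equal.

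The price is thus affine on $C_j$. Either it is affine on $C_{j-1}$, or its cells are $B_j$ and $C_j$. Hence $d_{j-1}\geq d_j+1$, and $d_0\geq n$.
\end{Example}

\section{When Extreme Points Are Not Exposed}\label{sec4}

Let $\mathcal E$ be the set of extreme points of $\MPC(\mu_0)$. It is a $G_\delta$ subset of a compact metric space, and hence a Baire space. The exposed points are dense in $\mathcal E$ \citep{klee}. The next theorem shows that they are nevertheless exceptional.

\begin{Theorem}\label{Th4}
Suppose that $n\geq2$ and $\supp\mu_0=X$. There is a dense $G_\delta$ subset $\mathcal R$ of $\mathcal E$ such that every $\mu\in\mathcal R$ has affinely dependent support and has no tight prices other than the affine functions.
\end{Theorem}

The proof is in the Appendix. It modifies a given extreme point in a thin layer near the boundary of $X$. The layer is cut into pooling cells, one hyperplane at a time, which preserves extremality. The cells interlock like the bricks of a herringbone floor, and this forces every tight price to be affine in the region that they surround.

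\begin{Corollary}\label{Co2}
Let $\mu\in\mathcal R$.
\begin{itemize}
\item[(a)] $\mu$ does not have finite depth.
\item[(b)] If $\mu$ solves \eqref{P}, then there is an affine function that lies above $U$ on $\inte X$ and equals $U$ $\mu$-almost everywhere. The solution is not unique.
\item[(c)] $\mu$ is not the unique lexicographic maximizer of any sequence of payoffs $U_1,U_2,\dots$.
\end{itemize}
\end{Corollary}

\pf An affine price has a single cell, which gives (a).

Let $T_0=\inte X\cap\aff\supp\mu$, and let $T\subset T_0$ be any Borel set with $\mu(T)=1$. A flat price for $(\mu_0,T)$ is tight for $\mu$, so it is affine. It vanishes $\mu$-almost everywhere, and hence on $T_0$. Thus the pair is free. Since $T$ is affinely dependent, Proposition~\ref{Pr1}(b)(iii) shows that $M(\mu_0,T)$ is not a singleton.

In (b), an optimal price is tight for $\mu$ and so equals an affine function $\ell$. Every element of $M(\mu_0,T_0\cap\{U=\ell\})$ is a solution.

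For (c), suppose that $\mu$ is a lexicographic maximizer. Suppose that $T_k\subset T_0$ has full $\mu$-measure and that every element of $M(\mu_0,T_k)$ ties with $\mu$ under $U_1,\dots,U_k$. This holds for $k=0$. Then $\mu$ maximizes $U_{k+1}$ over $M(\mu_0,T_k)$. Proposition~\ref{Pr1}(b)(i) gives a price that is tight for $\mu$ and equals $U_{k+1}$ $\mu$-almost everywhere. This price is an affine function $\ell$, and we set $T_{k+1}=T_k\cap\{U_{k+1}=\ell\}$. The set $M(\mu_0,\bigcap_kT_k)$ is not a singleton, and all its elements tie with $\mu$ under every $U_k$. \done

\section{Moment Persuasion}\label{sec5}

The results describe the full solution set of \eqref{P}. Start from any optimal price, and keep in each cell the points where it touches the payoff. In a cell that has a nontrivial flat price, choose any one, split the cell, and discard the points where that price is positive. By Proposition~\ref{Pr1}(a), no solution is lost, and after at most $n$ such rounds almost every pair is free. The solutions are exactly the contractions that respect the resulting cells and use only the remaining points. The solution is unique if and only if those points are affinely independent in almost every final cell. The verdict does not depend on which prices were chosen.

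\paragraph{Smooth payoffs.}
Flat prices are needed to describe all exposed points. For a typical smooth payoff, however, the procedure can stop at the first price. Let $\mathcal H$ be the space of polynomials on $\R^n$ of degree at most $2n+3$.

\begin{Proposition}\label{Pr3}
Let $U\in C^2(\R^n)$. For Lebesgue-almost every $P\in\mathcal H$, and for all compactly supported absolutely continuous priors at once, the problem with payoff $U+P$ has a unique solution, and this solution has depth at most $1$.
\end{Proposition}

\pf Let $p$ be an optimal price. At a point of $G_z$ where $p=U+P$, the function $U+P-\ell_z$ vanishes together with its gradient. By Theorem~\ref{Th2}, it suffices to show that, for almost every $P$, no affine $\ell$ makes $U+P-\ell$ vanish to first order on an affinely dependent set.

A minimal affinely dependent set consists of $k$ distinct points, where $3\leq k\leq n+2$ and $x_k=\sum_{i<k}\theta_ix_i$ with $\sum_{i<k}\theta_i=1$. It is described by $(k-1)n+k-2$ parameters. The function $\ell$ adds $n+1$ parameters. Vanishing to first order at the $k$ points imposes $k(n+1)$ equations of class $C^1$.

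These equations define a submersion, because $P$ can have arbitrary values and gradients at the $k$ points. To see this, multiply $\prod_{h\neq i}|x-x_h|^2$ by affine functions. The solutions therefore form a $C^1$ manifold of dimension
\[
\dim\mathcal H+(k-1)n+(k-2)+(n+1)-k(n+1)=\dim\mathcal H-1 .
\]
Its projection to $\mathcal H$ has measure zero. \done

\paragraph{Example: a continuum of posterior means in one price region.}
Let $\mu_0$ be uniform on the unit disc. The sender pools the right half of the disc. On the left half she reveals the direction of the state but not its length. The support $S$ of the posterior means consists of the point $(4/(3\pi),0)$ and the left semicircle of radius $2/3$.

The price $|x_1|$ is tight, and its cells are the two halves of the disc. On the left half, $|x|-\frac23$ is flat. Its cells are the radii, and each meets $S$ once. By Theorem~\ref{Th3}, this distribution of posterior means is the unique solution for the payoff $|x_1|-\dist(x,S)$.

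No single price separates the radii. By \eqref{eq:tight}, a tight price is affine on the right half, and we may take it to be zero there. It is also affine on every radius. It is then convex, positively homogeneous, and zero on the vertical diameter, so it is a multiple of $\max\{-x_1,0\}$. Thus for every optimal price, one region contains a continuum of posterior means. The second round reduces this to one mean per cell.

\section{Conclusion}

Bi-pooling has an $n$-dimensional counterpart: at most $n$ rounds of price-based disclosure, followed by affinely independent posterior means. This class solves every moment persuasion problem that has a solution and an absolutely continuous, compactly supported prior. The members that are uniquely optimal for some payoff are identified by flat prices. From dimension two on, most extreme points lie outside the class, so restricting attention to extreme points leaves the sender with far more candidates than she needs.

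Our arguments use absolute continuity to ensure that almost every state belongs to one cell only. Under a singular prior, neighboring cells can share mass on their boundaries, and we do not know what replaces Theorem~\ref{Th3}. It would also be useful to know which economically natural classes of nonsmooth payoffs require more than one round.

\begin{thebibliography}{99}

\bibitem[Arieli et al.(2023)]{absy}
Arieli, I., Babichenko, Y., Smorodinsky, R., and Yamashita, T. (2023). Optimal persuasion via bi-pooling. \emph{Theoretical Economics}, 18(1):15--36.

\bibitem[Bertsekas and Shreve(1978)]{bs}
Bertsekas, D.~P. and Shreve, S.~E. (1978). \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press.

\bibitem[Bianchini and Daneri(2018)]{bd}
Bianchini, S. and Daneri, S. (2018). On Sudakov's type decomposition of transference plans with norm costs. \emph{Memoirs of the American Mathematical Society}, 251.

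\bibitem[Blackwell(1953)]{blackwell}
Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics}, 24(2):265--272.

\bibitem[Borwein and Wolkowicz(1981)]{bw}
Borwein, J.~M. and Wolkowicz, H. (1981). Facial reduction for a cone-convex programming problem. \emph{Journal of the Australian Mathematical Society, Series A}, 30:369--380.

\bibitem[Caravenna and Daneri(2010)]{cd}
Caravenna, L. and Daneri, S. (2010). The disintegration of the Lebesgue measure on the faces of a convex function. \emph{Journal of Functional Analysis}, 258:3604--3661.

\bibitem[De March and Touzi(2019)]{dmt}
De March, H. and Touzi, N. (2019). Irreducible convex paving for decomposition of multidimensional martingale transport plans. \emph{Annals of Probability}, 47(3):1726--1774.

\bibitem[Dworczak and Kolotilin(2024)]{dk}
Dworczak, P. and Kolotilin, A. (2024). The persuasion duality. \emph{Theoretical Economics}, 19(4):1701--1755.

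\bibitem[Dworczak and Martini(2019)]{dm}
Dworczak, P. and Martini, G. (2019). The simple economics of optimal persuasion. \emph{Journal of Political Economy}, 127(5):1993--2048.

\bibitem[Jaume and Rote(2013)]{jr}
Jaume, R. and Rote, G. (2013). Recursively-regular subdivisions and applications. arXiv:1310.4372.

\bibitem[Klee(1958)]{klee}
Klee, V.~L. (1958). Extremal structure of convex sets. II. \emph{Mathematische Zeitschrift}, 69:90--104.

\bibitem[Kleiner et al.(2021)]{kms}
Kleiner, A., Moldovanu, B., and Strack, P. (2021). Extreme points and majorization: Economic applications. \emph{Econometrica}, 89(4):1557--1593.

\bibitem[Kleiner et al.(2024)]{kmsw}
Kleiner, A., Moldovanu, B., Strack, P., and Whitmeyer, M. (2024). The extreme points of fusions. arXiv:2409.10779.

\bibitem[Phelps(2001)]{phelps}
Phelps, R.~R. (2001). \emph{Lectures on Choquet's Theorem}. Springer, second edition.

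\bibitem[Rockafellar(1970)]{rock}
Rockafellar, R.~T. (1970). \emph{Convex Analysis}. Princeton University Press.

\bibitem[Strassen(1965)]{strassen}
Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics}, 36(2):423--439.

\bibitem[Wang(2026)]{wang}
Wang, X. (2026). Convex order and moment persuasion. arXiv:2609.13696.

\bibitem[Whitmeyer(2026)]{whitmeyer}
Whitmeyer, M. (2026). Bins. arXiv:2609.27888.

\bibitem[Yang and Yang(2026)]{yy}
Yang, F. and Yang, K.~H. (2026). Stochastic optimization and coupling. arXiv:2603.11448.

\end{thebibliography}

\newpage
\appendix
\section{Omitted Proofs}

\noindent\textbf{Proof of Lemma \ref{lm1}.}
(a) The relative boundary of a convex set is Lebesgue-null in its affine hull, so $\rho(G)=1$. A probability measure concentrated on a convex subset of $\R^n$ has its mean in that set. Applying this to the conditional distributions of a martingale coupling gives $\mu(G)=1$. If $C$ is convex with full measure, then the closure of $C\cap G$ contains $\supp\rho$ and so equals the closure of $G$. Convex sets with the same closure have the same relative interior, so $G\subset C$.

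(b) We use anchor points, as in the proof of Proposition~3 of \citet{wang}. Fix $x\in G$. It lies in the relative interior of the convex hull of finitely many points $y_1,\dots,y_m\in\supp\rho$ that span $\aff G$. For some $\delta>0$, we therefore have $x\in\conv\{y_1',\dots,y_m'\}$ whenever $y_i'\in G$ and $|y_i'-y_i|<\delta$ for all $i$. Each of these balls has mass at least some $c>0$, so it contains a point at which $r_k\leq c^{-1}\int r_k\,d\rho$. Hence $\sup_kr_k(x)<\infty$. A pointwise bounded sequence of convex functions on a relatively open convex set has a locally uniformly convergent subsequence \citep[Theorem~10.9]{rock}. \done

\noindent\textbf{Proof of Lemma \ref{lm2}.}
We work in $\aff\supp\rho$, where $G=G(\rho)$ is open. The set $F_z=\{x\in G:\partial p(x)=\{z\}\}$ is convex. Indeed, $p$ is affine on a segment joining two of its points, and any subgradient at an interior point of the segment is a subgradient at the endpoints. Moreover $\rho_z(F_z)=1$ for almost every $z$.

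Exhaust $G$ by open convex sets $O_j$ with compact closure in $G$. On $O_j$, the price agrees with a finite convex function $f_j$ on the whole space. The convex sets $\{\nabla f_j=z\}$ and $F_z$ agree in $O_j$, so they have the same affine hull if they meet $O_j$. The restriction of $\rho$ to $O_j$ is absolutely continuous, so its conditional measures are absolutely continuous with respect to those of Lebesgue measure on $O_j$.

By the theorem of Caravenna and Daneri, for almost every $z$ and every $j$, the restriction of $\rho_z$ to $O_j$ is therefore absolutely continuous with respect to Lebesgue measure on $\aff F_z$. Thus $\rho_z$ is regular. Lemma~\ref{lm1}(a) gives $G_z\subset F_z$. \done

\noindent\textbf{Proof of Lemma \ref{lm4}.}
We use two facts about analytic sets in Polish spaces \citep[Propositions~7.43 and~7.49]{bs}. First, if $A$ is analytic, then so is the set of probability measures $\Lambda$ with $\Lambda(A)=1$. Second, an analytic subset of a product has a universally measurable selection defined on its projection.

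Fix $\mu\in N$ and write $\mu=\int\mu_z\,\lambda(dz)$ as in Lemma~\ref{lm3}. Then $\mu_z\in M(\rho_z,T)$ for almost every $z$.

\step{Step 1: Part (a).}
If almost every $M(\rho_z,T)$ is a singleton, Lemma~\ref{lm3} gives $N=\{\mu\}$. Conversely, consider the Borel set
\[
\{(z,\mu'):\mu'\preccurlyeq\rho_z,\ \mu'(T)=1,\ \mu'\neq\mu_z\}.
\]
If its projection has positive measure, replace $\mu_z$ on that projection by a measurable selection. By Lemma~\ref{lm3}, the resulting mixture belongs to $N$. It differs from $\mu$, because its conditional distributions do.

\step{Step 2: An analytic description of depth.}
We construct analytic sets $\mathcal D_k\subset\Delta(X)^2$ with the following property. For regular $\rho$, we have $(\mu,\rho)\in\mathcal D_k$ if and only if $\mu\preccurlyeq\rho$ and $\mu$ has depth at most $k$ over $\rho$.

Let $\mathcal D_0$ be the set of pairs such that $\mu\preccurlyeq\rho$ and $\supp\mu$ is affinely independent. It is analytic. Given $\mathcal D_k$, let $(\mu,\rho)\in\mathcal D_{k+1}$ if there is a probability measure $\Lambda$ on triples $(\ell,\mu',\rho')$, with $\ell$ an affine function and $\mu',\rho'\in\Delta(X)$, such that:
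\begin{itemize}
\item[(1)] $\int\mu'\,d\Lambda=\mu$, $\int\rho'\,d\Lambda=\rho$, and $\int|\ell(b(\rho'))|\,d\Lambda<\infty$;
\item[(2)] the slope of $\ell$ lies in $L(\rho)$ almost surely;
\item[(3)] $\rho'(\{\ell\geq\tilde\ell\})=1$ for $\Lambda\otimes\Lambda$-almost every $((\ell,\mu',\rho'),(\tilde\ell,\tilde\mu,\tilde\rho))$;
\item[(4)] $(\mu',\rho')$ is almost surely a Borel function of $\ell$;
\item[(5)] $(\mu',\rho')\in\mathcal D_k$ almost surely.
\end{itemize}

Conditions (1)--(3) are Borel in $(\mu,\rho,\Lambda)$. For (2), note that $L(\rho)$ is the range of the covariance matrix of $\rho$. For (4), take increasing finite $\sigma$-fields $\mathcal F_m$ that generate the Borel sets of the variable $\ell$, and a countable separating family of continuous functions $f$ of $(\mu',\rho')$. By martingale convergence, (4) says that $\E_\Lambda|f-\E_\Lambda[f\mid\mathcal F_m]|\to0$ for each $f$, which is a Borel condition. Condition (5) is analytic. Hence the projection $\mathcal D_{k+1}$ is analytic.

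Now let $\rho$ be regular. If a price $p$ shows that $\mu$ has depth at most $k+1$, then the distribution of $(\ell_z,\mu_z,\rho_z)$ satisfies (1)--(5).

Conversely, let $\Lambda$ satisfy (1)--(5). Let $p$ be the supremum of the affine functions in the support of the distribution of $\ell$. By (3) and Fubini's theorem, for almost every triple we have $p=\ell$ $\rho'$-almost everywhere. So $p$ is finite $\rho$-almost everywhere, and hence on $G(\rho)$ by Lemma~\ref{lm1}(a). By (1), it is a price.

By (2), the slope $z$ of $\ell$ equals $\nabla p$ $\rho'$-almost everywhere. A supporting affine function is determined by its slope, so by (4) the pair $(\mu',\rho')$ is a function of $z$. Therefore $\rho'=\rho_z$, which is regular. By (5) and Lemma~\ref{lm3}, $p$ is tight for $\mu$, and $\mu$ has depth at most $k+1$.

\step{Step 3: Part (b).}
The set $\{(z,\mu'):\mu'(T)=1,\ (\mu',\rho_z)\in\mathcal D_k\}$ is analytic, and almost all its sections are nonempty. Take a measurable selection, integrate it against $\lambda$, and apply Lemma~\ref{lm3}. \done

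\noindent\textbf{Proof of Proposition \ref{Pr1}(b).}
Write $G=G(\rho)$, $b=b(\rho)$ and $A=\aff T$. Recall that $b\in A\cap G$.

\step{Step 1: Normalizing prices.}
Given a price $p$, choose a subgradient at $b$, and let $\xi^\perp$ be its component orthogonal to $A$. Subtracting $\xi^\perp\cdot(x-b)$ changes neither the values of $p$ on $A$ nor $\int p\,d\rho$. The resulting price has a subgradient $\xi$ at $b$ that is parallel to $A$. We call such a price, together with $\xi$, \emph{centered}, and we set $s(p)=|p(b)|+|\xi|$.

Suppose that $p_k$ are centered, and that $s(p_k)$ and $\int p_k\,d\rho$ are bounded above. The functions $p_k-p_k(b)-\xi_k\cdot(x-b)$ are nonnegative with bounded integrals. By Lemma~\ref{lm1}(b) and Fatou's lemma, a subsequence of $p_k$ converges locally uniformly to a centered price $q$, and along it
\begin{equation}\label{eq:limit}
s(q)=\lim s(p_k),\qquad\int q\,d\rho\leq\liminf\int p_k\,d\rho .
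\end{equation}

\step{Step 2: The main estimate.}
We claim that there are a finite nonempty set $D\subset T$ and a constant $C$ such that every centered price satisfies
\begin{equation}\label{eq:est}
s(p)\leq C\max\Big\{0,\ \int p\,d\rho,\ -\min_Dp\Big\}.
\end{equation}
Suppose not. Take increasing finite sets $D_k$ whose union is dense in $T$. After scaling, there are centered prices with $s(p_k)=1$, $\int p_k\,d\rho\leq1/k$, and $p_k\geq-1/k$ on $D_k$. By Step~1, there is a centered limit $q$ with $s(q)=1$ and $\int q\,d\rho\leq0$. By continuity on $G$, we have $q\geq0$ on $T$.

Since the pair is feasible, $\int q\,d\rho\geq0$. So $q$ is flat, and hence trivial. An affine function that vanishes on $A$ has value zero at $b$ and slope orthogonal to $A$. Thus $s(q)=0$, a contradiction.

\step{Step 3: Duality.}
Let $D\subset D'\subset T$ with $D'$ finite, and let $u:D'\to\R$. Apply the minimax theorem to $\int u\,d\mu+\int\varphi\,d(\rho-\mu)$, where $\mu$ ranges over the simplex $\Delta(D')$ and $\varphi$ over the convex functions on $\R^n$. With $\sup\emptyset=-\infty$, we obtain
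\begin{equation}\label{eq:minimax}
\sup_{\mu\in M(\rho,D')}\int u\,d\mu=\inf\Big\{\int\varphi\,d\rho:\varphi\text{ convex},\ \varphi\geq u\text{ on }D'\Big\}.
\end{equation}
If a centered $\varphi\geq u$ has nonpositive integral, then \eqref{eq:est} gives $\int\varphi\,d\rho\geq\varphi(b)\geq-C\max|u|$. So the right side is finite, and $M(\rho,D')\neq\emptyset$.

Now let $T'$ be any Borel set with $D\subset T'\subset T$, let $u$ be a bounded Borel function on $T'$, and let $V=\sup_{M(\rho,T')}\int u\,d\mu$. Choose increasing finite sets $D_k$, with $D\subset D_k\subset T'$, such that the graph of $u$ over $\bigcup_kD_k$ is dense in the graph of $u$. By \eqref{eq:minimax}, there are centered prices $p_k\geq u$ on $D_k$ with $\int p_k\,d\rho\leq V+1/k$.

By \eqref{eq:est}, $s(p_k)$ is bounded. By \eqref{eq:limit}, there is a limit $p$ with $\int p\,d\rho\leq V$. It lies above $u$ on $\bigcup_kD_k$, and hence on $T'$, because it is continuous on $G$. It follows that $\int p\,d\rho=V$. Taking $T'=T$ proves (i).

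\step{Step 4: A solution of depth one.}
Choose $u:D\to\R$ that does not agree with an affine function on any affinely dependent subset of $D$. This excludes only finitely many proper subspaces of $\R^D$. Let $\mu$ maximize $\int u\,d\mu$ over the nonempty compact set $M(\rho,D)$, and let $p$ be the price from Step~3 with $T'=D$. Then $p$ is tight for $\mu$, and $p=u$ on $\supp\mu$. Since $p$ is affine on each cell, each $\mu_z$ has affinely independent support. This proves (ii).

\step{Step 5: Uniqueness.}
If $T$ is affinely independent, the mean determines the measure. Otherwise choose a finite, affinely dependent $D'$ with $D\subset D'\subset T$, and a function $u$ on $D'$ that is not the restriction of an affine function.

Suppose that $M(\rho,D')=\{\mu\}$. Step~3 gives prices $p_\pm\geq\pm u$ on $D'$ with $\int p_\pm\,d\rho=\pm\int u\,d\mu$. Their sum $q$ is nonnegative on $D'$ and has integral zero. By \eqref{eq:est}, the centered version of $q$ has $s=0$. It is therefore nonnegative with integral zero, and it vanishes on $G$ by Lemma~\ref{lm1}(a).

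Thus $q$ is affine and vanishes on $A$. Since $p_+=q-p_-$ is both convex and concave, it is affine. On $D'$ we have $u\leq p_+=-p_-\leq u$, which contradicts the choice of $u$. So the nonempty set $M(\rho,D')\subset M(\rho,T)$ has more than one element. This proves (iii). \done

\noindent\textbf{Proof of Theorem \ref{Th4}.}
Translate so that $b(\mu_0)=0$, and let $G=\inte X$. For $j\geq2$, let $K_j=(1-1/j)X$, and let $\mathcal P_j$ be the set of prices with
\[
p\geq0,\qquad p(0)=0,\qquad\int p\,d\mu_0\leq1,\qquad\max_{K_j}p\geq1/j .
\]
By Lemma~\ref{lm1}(b) and Fatou's lemma, $\mathcal P_j$ is sequentially compact under locally uniform convergence. Let $F_j$ be the set of $\mu\in\MPC(\mu_0)$ that have a tight price in $\mathcal P_j$. Let $F_0$ be the closed set of measures with at most $n+1$ support points.

Any price that is not affine belongs to some $\mathcal P_j$ after we subtract a supporting affine function at $0$ and rescale. We may therefore take $\mathcal R=\mathcal E\setminus(F_0\cup\bigcup_{j\geq2}F_j)$. By Baire's theorem, it suffices to show that each $F_j$ is closed and that $\mathcal E\setminus(F_0\cup F_j)$ is dense in $\mathcal E$.

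\step{Step 1: $F_j$ is closed.}
Let $\mu_k\to\mu$, and let $p_k\in\mathcal P_j$ be tight for $\mu_k$. We may assume that $p_k\to p\in\mathcal P_j$. Take martingale couplings $(Z_k,Y_k)$, and let $\xi_k$ be the subgradient in \eqref{eq:tight}. It is a function of $Z_k$ and equals $\nabla p_k(Y_k)$. The $p_k$ are uniformly Lipschitz on compact subsets of $G$, and $Y_k\sim\mu_0$. Hence the distributions of $\xi_k$ are relatively compact.

By Skorokhod's theorem we may assume, along a subsequence, that $(Z_k,\xi_k,Y_k)$ converges almost surely to some $(Z,\xi,Y)$. Then $Z\sim\mu$, $Y\sim\mu_0$ and $\E[Y\mid Z,\xi]=Z$. Both $Z$ and $Y$ lie in $G$ almost surely, so \eqref{eq:tight} passes to the limit:
\[
p(Y)=p(Z)+\xi\cdot(Y-Z).
\]
Conditioning on $(Z,\xi)$ shows that $p$ is tight for $\mu$.

\step{Step 2: A layer of pooling cells.}
Let $Q\subset G$ be a polytope with $K_j\subset\inte Q$. Write $Q=\{f_1\leq1,\dots,f_N\leq1\}$, with one linear function $f_i$ for each facet. For $t<1$ close to $1$, define
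\[
\begin{aligned}
A_i&=\{x\in G:f_h(x)<1\text{ for all }h<i,\ f_i(x)>1\},\\
B_i&=\{x\in\inte Q:f_h(x)<t\text{ for all }h<i,\ f_i(x)>t\}.
\end{aligned}
\]
These $2N$ sets are nonempty, open, convex and disjoint. Together with $tQ$, they cover $X$ up to a null set. Let $\rho$ be $\mu_0$ conditioned on $tQ$, and let $\eta$ be any extreme point of $\MPC(\rho)$. Let $\mu'$ pool each $A_i$ and each $B_i$ to its mean, and equal $\mu_0(tQ)\eta$ on $tQ$. It has at least $2N>n+1$ atoms, so $\mu'\notin F_0$.

The measure $\mu'$ is extreme. Suppose that $\mu'=(\mu^++\mu^-)/2$ with $\mu^\pm\in\MPC(\mu_0)$. The price $\max\{f_1-1,0\}$ is tight for $\mu'$, and hence for both $\mu^\pm$. By Lemma~\ref{lm3}, each of them splits into a contraction of the prior on $A_1$ and a contraction of the prior on the other cell. On $A_1$, both are absolutely continuous with respect to $\mu'$, and so agree with it.

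Repeat this argument in the remaining cell, removing $A_2,\dots,A_N$ and then $B_1,\dots,B_N$. What is left is a representation of $\eta$ as the midpoint of two elements of $\MPC(\rho)$. Both equal $\eta$, so $\mu^+=\mu^-$.

\step{Step 3: The layer forces tight prices to be affine on $Q$.}
Let $p$ be tight for $\mu'$. The prior has full support, so by \eqref{eq:tight} the price equals an affine function $\alpha_i$ on $A_i$ and an affine function $\beta_i$ on $B_i$.

Suppose that facets $i<h$ of $Q$ share a face of dimension $n-2$. At a relative interior point of this face, $f_g<1$ for all $g\neq i,h$. If $t$ is close enough to $1$, there is therefore a point $y$ with
\[
f_h(y)=1,\qquad f_i(y)=t,\qquad f_g(y)<t\quad\text{for }g\neq i,h .
\]
Near $y$, the three regions
\[
\{f_h>1\},\qquad\{f_h<1,\ f_i>t\},\qquad\{f_h<1,\ f_i<t\}
\]
lie in $A_h$, $B_i$ and $B_h$, respectively. By continuity of $p$, both $\beta_i$ and $\beta_h$ agree with $\alpha_h$ on the hyperplane $\{f_h=1\}$. They also agree with each other on the hyperplane $\{f_i=t\}$. These hyperplanes are distinct, so $\beta_i=\beta_h$.

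Since $n\geq2$, any two facets of $Q$ are joined by a chain of adjacent facets. All the $\beta_i$ are thus equal to one function $\beta$. Convexity gives $p\geq\beta$ on $G$. Since $p=\beta$ on the boundary of $Q$, it also gives $p\leq\beta$ on $Q$. So $p$ is affine on $Q$. A nonnegative affine function on $Q$ that vanishes at the interior point $0$ is zero. Hence $p\notin\mathcal P_j$, and $\mu'\notin F_j$.

\step{Step 4: Density.}
Fix $\mu\in\mathcal E$. Choose $Q_m$ and $t_m$ as above with $\mu_0(t_mQ_m)\to1$, and let $\rho_m$ be $\mu_0$ conditioned on $t_mQ_m$. It remains to find extreme points $\eta_m$ of $\MPC(\rho_m)$ that converge to $\mu$. The corresponding measures $\mu_m'$ then lie in $\mathcal E\setminus(F_0\cup F_j)$ and also converge to $\mu$.

Take a martingale coupling $(Z,Y)$ of $\mu$ and $\mu_0$. Let $Y_m=Y$ if $Y\in t_mQ_m$, and otherwise let $Y_m$ be an independent draw from $\rho_m$. Then $Y_m\sim\rho_m$ and $\E|Y_m-Y|\to0$. The distribution $\mu_m$ of $\E[Y_m\mid Z]$ therefore belongs to $\MPC(\rho_m)$ and converges to $\mu$.

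By Choquet's theorem, $\mu_m$ is the barycenter of a probability measure $\Gamma_m$ on the extreme points of $\MPC(\rho_m)$. Because the convex order is closed, every weak limit point of $(\Gamma_m)$ is concentrated on $\MPC(\mu_0)$. It also has barycenter $\mu$. An extreme point has no representing measure other than the Dirac mass \citep[Section~1]{phelps}, so $\Gamma_m\to\delta_\mu$. The required $\eta_m$ therefore exist. \done

\end{document}
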